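\documentclass[aps,pre,twocolumn,showpacs]{revtex4-2}
\usepackage{amsmath,bm}
\begin{document}
\title{Wave number relaxation of square Faraday patterns in a finite
container}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When the drive frequency of a Faraday experiment is changed, the square
wave pattern relaxes to a new wave number. This effect has been used to
measure the phase diffusion constant $D$ through the stripe formula
$\tau=L^2/(\pi^2D)$. Here the linear response is derived for the actual
geometry, a square pattern in a circular container of diameter $L$ whose
wall does not pin the phase. In a large container the Fourier peak
follows a Debye relaxator to within $1/16$, whatever the elastic
anisotropy of the pattern. Its mean relaxation time is found in closed
form and lies between $L^2/(16D)$ and $L^2/(12D)$, so the stripe formula
overestimates $D$ by more than $20\%$. Near onset the complete response
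function and the leading finite size correction are obtained. An exact
relation between the peak and the centroid of the spectrum yields $D$ at
any aspect ratio without a fit.
\end{abstract}
\pacs{47.54.-r, 47.20.Ma}
\maketitle

A periodic pattern in a driven fluid can be shifted at no cost, and so it
recovers only slowly from a compression or a dilatation. The theory of
{\em phase dynamics} \cite{pomeau} describes this recovery as a diffusion
process, whose coefficient follows near onset from the {\em amplitude
equations} \cite{newell}. The phase diffusion constant controls the
stability of a pattern and the motion of its defects \cite{cross}, which
makes it a natural target for experiments. What is recorded, however, is
the relaxation time of a finite sample. To convert that time into a
diffusion constant one needs a theory that accounts for the container,
its wall, and the chosen observable.

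Faraday waves, the standing waves on a vertically vibrated liquid layer
\cite{faraday}, lend themselves to such measurements because the drive
frequency sets their wave number. Kityk, Wagner, Knorr and M\"uller
\cite{kityk} stepped and modulated this frequency at a fixed reduced
drive $\varepsilon$ and followed the Fourier peaks of a square pattern in
circular containers of diameter $L$. They found a Debye response and
identified its time constant with
\begin{equation}\label{stripe}
\tau_{\rm 1d}=\frac{L^2}{\pi^2D},
\end{equation}
the decay time of the slowest mode of stripes on an interval. At onset
$D=\xi_0^2/\tau_0$, where $\xi_0$ and $\tau_0$ are the coherence length
and the growth time of the linear instability. Their formula left part of
the observed $\varepsilon$-dependence unexplained, and they attributed
this to the finite aspect ratio $\alpha=\sqrt\varepsilon L/\xi_0$.

Several ingredients of a fuller description are available. Amplitude
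equations for Faraday patterns are well established \cite{milner}. Hoyle
\cite{hoyle} derived the phase equations of unbounded square patterns,
and Domino {\em et al.} \cite{domino} showed that the Faraday lattice
resists shear like a solid. Roth {\em et al.} \cite{roth} studied how
amplitude variations near a boundary alter the phase relaxation of
convection rolls and Taylor vortices, and boundary conditions for stripes
are classified in Ref.~\cite{morrissey}. Faraday waves are also known to
couple to a mean flow \cite{vega}. The response of a two-dimensional
pattern in a circular container does not seem to have been calculated.
Nor has it been explained why a system with infinitely many diffusive
modes should look like a single relaxator.

Both questions are answered below. The mean relaxation time of a square
pattern in a disk is obtained for arbitrary elastic constants, with or
without mean flow, together with a bound on the deviation from the Debye
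law at all frequencies. Near onset the treatment extends to other convex
containers and to finite $\alpha$. It also leads to a way of measuring
$D$ that needs neither Eq.~(\ref{stripe}) nor a large container.

Let the surface elevation be
$\zeta\propto[A_1e^{ik_0x}+A_2e^{ik_0y}+{\rm c.c.}]\cos(\omega t/2)$ with
$A_j=R_je^{i\varphi_j}$. A slow change of $\omega$ shifts the critical
wave number from $k_0$ to $k_0+q(t)$. Two levels of description will be
used. The first holds near onset at any aspect ratio. It consists of
\begin{equation}\label{gl}
\tau_0\partial_tA_1=\left[\varepsilon+\xi_0^2(\partial_x-iq)^2
-|A_1|^2-g|A_2|^2\right]A_1
\end{equation}
and its counterpart with $1\leftrightarrow2$, $x\leftrightarrow y$. We
take $0\le g<1$, so that squares are stable. Transverse derivatives drop
out for $\varepsilon\to0$ at fixed $\alpha$. At the wall we impose
$A_j=0$. Crests can then enter and leave at the rim, in line with the
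observation that the wave number adjusts without dislocations
\cite{kityk}. Multiplying Eq.~(\ref{gl}) by $A_1^*$ and taking the
imaginary part gives
\begin{equation}\label{phase}
R_1^2\,\partial_t\varphi_1
=D\,\partial_x\left[R_1^2(\partial_x\varphi_1-q)\right],
\end{equation}
with no flux through the wall. The real part contains the phase only
through $(\partial_x\varphi_1-q)^2$. To first order in $q$ the $R_j$
therefore keep their stationary profiles.

The second description requires a large container but is not tied to
onset. The amplitudes are uniform, and
$\bm\varphi=(\varphi_1,\varphi_2)$ behaves like the displacement of an
overdamped solid,
\begin{equation}\label{elastic}
\partial_t\bm\varphi=(1+\gamma{\cal P})\,\nabla\cdot S,\qquad
S\,{\bf n}=0\ \ \mbox{at the wall}.
\end{equation}
With $e_{ij}=\partial_i\varphi_j-q\delta_{ij}$ the stress is given by
\begin{align}
S_{11}+S_{22}&=D_b\,(e_{11}+e_{22}),\nonumber\\
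S_{11}-S_{22}&=D_t\,(e_{11}-e_{22}),\label{stress}\\
S_{12}=S_{21}&=D_s\,(e_{12}+e_{21}).\nonumber
\end{align}
The positive constants $D_b$, $D_t$ and $D_s$ belong to dilatations,
rectangular distortions and shear. For $\gamma=0$ this is the most
general linear phase diffusion equation with square symmetry. Equations
of this type also govern the swelling of gels \cite{tanaka}. The term
with $\gamma\ge0$ models advection by a mean flow in a thin viscous layer
\cite{siggia}, driven by the same force. Here ${\cal P}$ is the
orthogonal projector onto divergence-free fields tangent to the wall. For
$\alpha\to\infty$, Eq.~(\ref{phase}) is the special case $D_b=D_t=D$,
$D_s=\gamma=0$. Further above onset the stress-free wall is an
assumption.

Two wave numbers can be read from an image, and they must be
distinguished. Let $\langle\cdot\rangle$ be the average over the
container with weight $R_1^2$, and let the container be symmetric under
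$x\to-x$. The shifts of the Fourier {\em peak} and of the {\em centroid}
of the power spectrum of $A_1$ are
\begin{equation}\label{obs}
\kappa=\frac{\langle x\varphi_1\rangle}{\langle x^2\rangle},\qquad
\bar\kappa=\langle\partial_x\varphi_1\rangle .
\end{equation}
The second expression is Parseval's theorem. For the first, note that
$|\langle e^{2i(\varphi_1-\kappa x)}\rangle|^2\simeq
1-4\,{\rm Var}(\varphi_1-\kappa x)$ is maximal at the least squares slope
of the phase. This locates the peak of $\zeta^2$ at $2(k_0+\kappa)$. For
the principal peak of $\zeta$ the weight is $R_1$ instead of $R_1^2$,
which makes no difference as $\alpha\to\infty$. For
$q\propto e^{i\Omega t}$ we write $\chi=\kappa/q$ and
$\bar\chi=\bar\kappa/q$. After a step of $q$ at $t=0$ the unrelaxed
fraction is $\Phi(t)=1-\kappa/q$, and $\tau=\int_0^\infty\Phi\,dt$ is the
mean relaxation time.

There are four results. (i) In both descriptions the response is a
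positive mixture of Debye relaxators. If $v$ denotes the relative
variance of their time constants, then for all $\Omega$ and $t$
\begin{equation}\label{debye}
\left|\chi-\frac1{1+i\Omega\tau}\right|
\le\frac{v\,\Omega^2\tau^2}{1+\Omega^2\tau^2},\qquad
|\Phi-e^{-t/\tau}|\le v .
\end{equation}
For Eq.~(\ref{elastic}) in a disk, with $a=2D_b/D_t$ and $b=D_b/D_s$,
\begin{align}
\tau&=\frac{L^2}{12D_b}\;\frac{3+a+b}{4+a+b},\label{tau}\\
v&\le\frac{a^2+b^2}{16\,(3+a+b)^2}<\frac1{16}.\label{var}
\end{align}
Equation (\ref{tau}) holds for every $\gamma$, and the first relation in
(\ref{var}) is an equality for $\gamma=0$. In particular
$1/16<\tau D_b/L^2<1/12$.

(ii) At onset and for $\alpha\to\infty$ the response of the disk is
\begin{equation}\label{chi}
\chi=\frac4{Z^2}\left[1-\frac4{\pi Z}\int_0^{\pi/2}\!
\cos\theta\,\tanh(Z\cos\theta)\,d\theta\right],
\end{equation}
where $Z^2=i\Omega L^2/(4D)$. It has $\tau=L^2/(12D)$ and $v=1/16$. In
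the same limit every convex, mirror symmetric container with longest
chord $L$ along $x$ obeys
\begin{equation}\label{convex}
\frac1{15}\le\frac{\tau D}{L^2}\le\frac1{10},\qquad
\frac1{84}\le v\le\frac{31}{224}.
\end{equation}
The rectangle and the rhombus attain the limits.

(iii) For Eq.~(\ref{gl}) in a disk of large but finite aspect ratio,
\begin{gather}
\tau\simeq\frac{L^2}{12D}\left(1-\frac K\alpha\right),\label{finite}\\
\frac{64\sqrt2}{5\pi}\le K\le\frac{64}{3\pi}\sqrt{\frac{1+g}{1-g}} .
\label{Kbounds}
\end{gather}
The lower bound, $K\approx5.76$, is the exact value at $g=0$.

(iv) For Eq.~(\ref{gl}) at any $\alpha$ and $g$, and in any mirror
symmetric container,
\begin{equation}\label{sum}
D=\frac{i\Omega\,\langle x^2\rangle\,\chi(\Omega)}{1-\bar\chi(\Omega)}
\end{equation}
at every modulation frequency. For Eq.~(\ref{elastic}) in a disk the same
expression equals $D_b$.

To derive (i), write both phase equations as
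$\partial_t\varphi=-{\cal L}(\varphi-qX)$, where the operator ${\cal L}$
includes the wall condition. For Eq.~(\ref{phase}) we have $X=x$, and
${\cal L}=-DR_1^{-2}\partial_xR_1^2\partial_x$ is self-adjoint and
nonnegative in the scalar product $(f,h)=\langle fh\rangle$. For
Eq.~(\ref{elastic}) we have $X={\bf r}=(x,y)$ and choose
\[
({\bf f},{\bf h})=\langle{\bf f}\cdot(1+\gamma{\cal P})^{-1}{\bf h}\rangle .
\]
An integration by parts gives $({\bf f},{\cal L}{\bf h})
=\langle\partial_if_j\,S_{ij}[{\bf h}]\rangle$, with $S$ evaluated at
$q=0$. This form is symmetric and nonnegative by Eq.~(\ref{stress}).
Since ${\bf r}$ is a gradient, ${\cal P}{\bf r}=0$ and
$({\bf r},{\bf h})=\langle{\bf r}\cdot{\bf h}\rangle$. In a disk the two
waves respond alike, so $\kappa=(X,\varphi)/(X,X)$ in both cases. The
null modes of ${\cal L}$ are phase shifts of single chords in the first
case and rigid motions in the second. By symmetry they are orthogonal to
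$X$. Expanding $X$ in eigenmodes with eigenvalues $1/t_n$, and setting
$z=i\Omega$, we get
\begin{equation}\label{modes}
\chi=\sum_n\frac{W_n}{1+zt_n},\qquad W_n\ge0,\quad\sum_nW_n=1 .
\end{equation}
For a continuous spectrum the sum is an integral. The mean
$\tau=\sum W_nt_n$ and the variance $v\tau^2=\sum W_n(t_n-\tau)^2$ follow
from a single static problem. If ${\cal L}w=X$ and $w$ is orthogonal to
the null modes, then
\begin{equation}\label{moments}
\tau=\frac{(X,w)}{(X,X)},\qquad
v\tau^2=\frac{(w-\tau X,\,w-\tau X)}{(X,X)} .
\end{equation}

Now expand each term of Eq.~(\ref{modes}) about $t_n=\tau$. The linear
terms cancel in the sum, and the exact remainder is
\begin{equation}\label{remainder}
\chi-\frac1{1+z\tau}=\frac{z^2}{(1+z\tau)^2}
\sum_n\frac{W_n(t_n-\tau)^2}{1+zt_n}.
\end{equation}
Because $|1+i\Omega t_n|\ge1$, the first inequality in (\ref{debye})
follows. The Laplace transform of $\Phi$ is $(1-\chi)/z$. Hence
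$e^{-t/\tau}-\Phi$ is the convolution of two functions. One is
$\tau^{-2}(1-t/\tau)e^{-t/\tau}$, whose modulus is at most $\tau^{-2}$.
The other is $\sum W_n(t_n-\tau)^2t_n^{-1}e^{-t/t_n}$, which is positive
and has integral $v\tau^2$. This gives the second inequality. Bounds of
this kind for mixtures of exponentials are known in probability theory
\cite{brown}.

It remains to find $w$. The static problem is that of a rotating
anisotropic disk, which has polynomial solutions \cite{lekhnitskii}. In
units where $L/2=D_b=1$, put
\[
\eta=\frac1{4+a+b},\qquad B=\frac{(2a+b)\eta}6,\qquad C=\frac{b\eta}2,
\]
so that $3B+C=1-4\eta$ and $3B-C=a\eta$. Take
\begin{equation}\label{w}
w_1=x\left(\tfrac12-\eta-Bx^2-Cy^2\right),
\end{equation}
and obtain $w_2$ by exchanging $x$ and $y$. Equation (\ref{stress}) gives
\begin{align*}
S_{11}&=\tfrac12(1-r^2)+\eta\,(x^2+3y^2-1),\\
S_{22}&=\tfrac12(1-r^2)+\eta\,(3x^2+y^2-1),\\
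S_{12}&=-2\eta xy .
\end{align*}
Thus $\nabla\cdot S=-{\bf r}$, and
$S\,{\bf r}=(\frac12-\eta)(1-r^2)\,{\bf r}$ vanishes at the wall. As
${\cal P}{\bf r}=0$, we have ${\cal L}{\bf w}={\bf r}$ for every
$\gamma$. By symmetry ${\bf w}$ is orthogonal to the rigid motions. The
averages over the unit disk are $\langle x^2\rangle=1/4$,
$\langle x^4\rangle=1/8$, $\langle x^2y^2\rangle=1/24$,
$\langle x^6\rangle=5/64$ and
$\langle x^4y^2\rangle=\langle x^2y^4\rangle=1/64$. Therefore
\[
\tau=\frac12-\eta-\frac B2-\frac C6=\frac{1-\eta}3 ,
\]
which is Eq.~(\ref{tau}). Next,
$w_1-\tau x=x[B(\frac12-x^2)+C(\frac16-y^2)]$, and so
\[
\frac{\langle(w_1-\tau x)^2\rangle}{\langle x^2\rangle}
=\frac{B^2}{16}-\frac{BC}{24}+\frac{5C^2}{144}
=\frac{\eta^2(a^2+b^2)}{144}.
\]
For $\gamma=0$ this equals $v\tau^2$. For $\gamma>0$ it is an upper
bound, since $(1+\gamma{\cal P})^{-1}\le1$. With $\tau=(3+a+b)\eta/3$ we
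arrive at Eq.~(\ref{var}).

Turning to (ii), we set $R_1$ constant in Eq.~(\ref{phase}). Each chord
$|x|<\ell(y)/2$ then responds separately, with
$\partial_x\varphi_1=q$ at its ends. The solution is
\[
\varphi_1=q\,\frac{\ell\,\sinh(2ux/\ell)}{2u\cosh u},\qquad
u^2=\frac{z\ell^2}{4D}.
\]
Its least squares slope, divided by $q$, is
\begin{equation}\label{chord}
\frac{3(u-\tanh u)}{u^3}=1-\frac{z\ell^2}{10D}
+\frac{17z^2\ell^4}{1680D^2}-\dots
\end{equation}
In $\chi$ this is weighted by $\int x^2dx\propto\ell^3$. For the disk
$\ell=L\cos\theta$ and $dy=(L/2)\cos\theta\,d\theta$, which yields
Eq.~(\ref{chi}). The poles of Eq.~(\ref{chord}) correspond to the times
$\ell^2/(n^2\pi^2D)$ with odd $n$. In the disk these fill a continuum, of
which $\tau_{\rm 1d}$ is only the upper edge.

For a general shape let $M_p=\int\ell^p\,dy$. Comparison of
Eq.~(\ref{chord}) with $\chi=1-z\tau+z^2\tau^2(1+v)-\dots$ gives
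\begin{equation}\label{M}
\tau=\frac{M_5}{10DM_3},\qquad 1+v=\frac{85}{84}\,\frac{M_3M_7}{M_5^2}.
\end{equation}
For the disk $M_5/M_3=5L^2/6$ and $M_7/M_5=7L^2/8$, which reproduces the
limit $b\to\infty$ of Eqs.~(\ref{tau}) and (\ref{var}). In a convex
container $\ell(y)$ is concave. Borell's theorem \cite{borell} states
that, for a positive concave function on a bounded interval, $(p+1)M_p$
is log-concave in $p>0$. It follows that $M_3M_7/M_5^2\le9/8$. It also
follows that $(p+3)M_{p+2}/[(p+1)M_p]$ is nonincreasing in $p$. Its limit
is $L^2$, so $M_5/M_3\ge2L^2/3$. The opposite bounds, $M_5\le L^2M_3$ and
$M_5^2\le M_3M_7$, come from $\ell\le L$ and the Schwarz inequality. This
proves (\ref{convex}).

For (iii) the amplitude profile must be retained. One integration of
${\cal L}w=x$ gives $DR_1^2\partial_xw=F$, where
$F(x,y)=\int_x^{\ell/2}x'R_1^2\,dx'$. Equation (\ref{moments}) then
becomes
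\begin{equation}\label{quad}
\tau=\frac{\int F^2R_1^{-2}\,dx\,dy}{D\int x^2R_1^2\,dx\,dy},
\end{equation}
which is exact at any $\alpha$. We evaluate it by a boundary layer
expansion. Write $(R_1^2,R_2^2)=\varepsilon(U^2,V^2)/(1+g)$, and let $n$
be the distance from the wall in units of $L/\alpha$. At the polar angle
$\theta$, with $c=\cos\theta$ and $s=\sin\theta$, the stationary
amplitudes obey to leading order
\begin{equation}\label{layer}
c^2\frac{U''}U+N(U,V)=0,\qquad s^2\frac{V''}V+N(V,U)=0 .
\end{equation}
Here $N(U,V)=[1-U^2+g(1-V^2)]/(1+g)$. Both amplitudes vanish at $n=0$,
are positive for $n>0$, and approach $1$ exponentially. Define the
intensity deficit $d(\theta)=\int_0^\infty(1-U^2)\,dn$. By symmetry the
deficit of $V$ is $d(\pi/2-\theta)$.

A chord crosses the layer obliquely, with $|dx|=L\,|dn|/(\alpha c)$.
Outside the layer, and up to a constant factor, we therefore have
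$F=(\ell_e^2/4-x^2)/2+O(\alpha^{-2})$, with the effective length
\[
\ell_e=L\left[\cos\theta-\frac{2\,d(\theta)}{\alpha\cos\theta}\right].
\]
Inside the layer $F=O(1/\alpha)$, so this region adds only
$O(\alpha^{-3})$ to the numerator of Eq.~(\ref{quad}). To first order a
chord contributes $\ell_e^5/120$ to the numerator and $\ell_e^3/12$ to
the integral in the denominator. The expansion fails for the short chords
with $\cos\theta\lesssim\alpha^{-1/2}$, but their weight is only
$O(\alpha^{-5/2})$. Using $\int_0^{\pi/2}c^6d\theta=5\pi/32$ and
$\int_0^{\pi/2}c^4d\theta=3\pi/16$, we obtain Eq.~(\ref{finite}) with
\begin{align}
K&=\frac{32}\pi\int_0^{\pi/2}d(\theta)\,(2c^4-c^2)\,d\theta\nonumber\\
&=\frac{32}\pi\int_0^{\pi/4}\left[c^2d(\theta)
-s^2d(\tfrac\pi2-\theta)\right]\cos2\theta\,d\theta .\label{K}
\end{align}

The deficits can be bounded by a comparison argument in the manner of
Brezis and Oswald \cite{brezis}. Let $\hat U$ and $\hat V$ be positive
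for $n>0$ and approach $1$ exponentially, with $\hat V(0)=0$. Suppose
that
\begin{equation}\label{compare}
c^2\frac{\hat U''}{\hat U}+N(\hat U,\hat V)\le0\le
s^2\frac{\hat V''}{\hat V}+N(\hat V,\hat U).
\end{equation}
Then $U\le\hat U$ and $V\ge\hat V$. To see this, set $P=U^2-\hat U^2$ and
$Q=\hat V^2-V^2$. Subtraction of Eq.~(\ref{layer}) gives
\begin{align*}
(1+g)\,c^2\,(U''/U-\hat U''/\hat U)&\ge P-gQ,\\
(1+g)\,s^2\,(\hat V''/\hat V-V''/V)&\ge Q-gP .
\end{align*}
Multiply these by the positive parts $P_+$ and $Q_+$, respectively, and
integrate. An integration by parts, whose boundary terms vanish, shows
that
\[
\int P_+\Big(\frac{U''}U-\frac{\hat U''}{\hat U}\Big)
=-\!\int_{P>0}\!(U^2+\hat U^2)
\Big(\frac{U'}U-\frac{\hat U'}{\hat U}\Big)^2\le0,
\]
and likewise for $Q_+$. Hence
$\int(P_+^2+Q_+^2-2gP_+Q_+)\,dn\le0$, which for $g<1$ forces
$P_+=Q_+=0$. The same statement holds with the two waves exchanged.

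Now let $s\le c$, and put $T_m=\tanh[n/(\sqrt2\,m)]$. This function
satisfies $m^2T_m''/T_m=-(1-T_m^2)$ and has the deficit $\sqrt2\,m$. The
pair $\hat U=\hat V=T_m$ obeys (\ref{compare}) whenever $s\le m\le c$.
Choosing $m=c$ and $m=s$ gives
\[
d(\theta)\ge\sqrt2\,c,\qquad d(\tfrac\pi2-\theta)\le\sqrt2\,s,
\]
with equality at $g=0$. Since
$\int_0^{\pi/4}(c^3-s^3)\cos2\theta\,d\theta=2/5$, Eq.~(\ref{K}) yields
the lower bound in (\ref{Kbounds}).

For the upper bound put $\lambda^2=(1+g)/(1-g)$ and
$H=1-T_{\lambda c}^2$. Take $\hat U=T_{\lambda c}$ and
$\hat V=\sqrt{1+H}$, for which
$N(\hat U,\hat V)=-N(\hat V,\hat U)=H/\lambda^2$. The first expression in
(\ref{compare}) is then zero. From $H''=(2H-3H^2)/(\lambda c)^2$ we find
\[
s^2\frac{\hat V''}{\hat V}\le\frac{s^2H''}{2\hat V^2}
\le\frac{s^2H}{\lambda^2c^2}\le\frac H{\lambda^2},
\]
so the second expression is nonpositive. The exchanged comparison gives
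$U\ge\hat U$ and $V\le\hat V$, that is,
$d(\theta)\le\sqrt2\lambda c$ and
$d(\frac\pi2-\theta)\ge-\sqrt2\lambda c$. The bracket in Eq.~(\ref{K}) is
thus at most $\sqrt2\lambda c$. With
$\int_0^{\pi/4}c\cos2\theta\,d\theta=\sqrt2/3$ this proves the upper
bound.

Result (iv) is the first moment of the phase equation. Multiply
Eq.~(\ref{phase}) by $x$ and integrate over the container. The wall term
vanishes, and
\begin{equation}\label{virial}
\langle x\,\partial_t\varphi_1\rangle=D\,(q-\bar\kappa).
\end{equation}
No linearization has been made here. The identity also survives any
additional real, local term in the bracket of Eq.~(\ref{gl}), such as an
inhomogeneous drive or extra damping near the meniscus. In linear
response its left side is $\langle x^2\rangle\,d\kappa/dt$, which gives
Eq.~(\ref{sum}). For Eq.~(\ref{elastic}) the mean flow drops out because
${\cal P}{\bf r}=0$, and
$\langle{\bf r}\cdot\partial_t\bm\varphi\rangle
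=-\langle S_{11}+S_{22}\rangle=2D_b(q-\bar\kappa)$. This is
Eq.~(\ref{virial}) for each of the two waves. Letting $\Omega\to0$ in
Eq.~(\ref{sum}) shows that the mean relaxation time of the centroid is
exactly $\bar\tau=\langle x^2\rangle/D$. In a large disk it equals
$L^2/(16D_b)$ for all $a$, $b$ and $\gamma$.

These results bear on the experiment of Ref.~\cite{kityk} in three ways.
First, they explain the Debye law as a property of the Fourier peak. The
centroid does not share it. By Eqs.~(\ref{chi}) and (\ref{sum}),
$\bar\chi\simeq4/(\pi Z)$ decays only as $\Omega^{-1/2}$ at high
frequency.

Second, inserting the mean relaxation time of a large disk into
Eq.~(\ref{stripe}) overestimates $D_b$ by a factor between
$12/\pi^2\approx1.22$ and $16/\pi^2\approx1.62$. This error is not hidden
by the deviation from the Debye law. At onset and at
$\Omega=(\tau\tau_{\rm 1d})^{-1/2}$, the Debye curves with the time
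constants $\tau$ and $\tau_{\rm 1d}$ differ by
$(12-\pi^2)/(12+\pi^2)\approx0.097$. At the same frequency the bound
(\ref{debye}) is below $0.03$.

Third, the finite size effect can now be computed for the pattern and the
container in question, rather than estimated from Taylor vortex flow. The
capillary wave formula of Ref.~\cite{kityk} gives
$\xi_0\approx1.86$~mm at $k_0=1480$~m$^{-1}$. For $L=265$~mm this means
$\alpha\approx43$ at $\varepsilon=9\%$ and $\alpha\approx20$ at
$\varepsilon=2\%$. The first order term of Eq.~(\ref{finite}) shortens
$\tau$ by at least $13\%$ and $28\%$, respectively. The resulting drop of
$\tau$ towards onset has the sign and the order of magnitude reported
there. Note that $K$ refers to the peak of $\zeta^2$, and that other
weightings of the image change its value.

Equation (\ref{finite}) is an asymptotic expansion for which no remainder
estimate has been proved. All other results are exact within the two
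descriptions and the limits stated. The data of Ref.~\cite{kityk} have
not been reanalyzed, and their reported agreement with
Eq.~(\ref{stripe}) calls for a new look. If the wall is free, that
agreement must owe something to a compensating effect, such as a decrease
of $D_b$ with $\varepsilon$. Otherwise the wall exerts a drag on the
pattern. The same kind of images would allow a test. For a free wall the
right side of Eq.~(\ref{sum}) must be real and independent of both
$\Omega$ and $L$. In a large disk the ratio
$\tau/\bar\tau=\frac43(1-\eta)$ then measures $a+b$, and it must approach
$4/3$ near onset.

\end{document}
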